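\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\title{Clans of ancestors with heavy-tailed radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Poisson process of space-time cylinders from which loss networks and spatial birth-and-death processes in $\R^d$ are constructed. These processes are ergodic, and their equilibrium can be sampled exactly, if every cylinder has a finite clan of ancestors. The known criteria for this require the volume of the cylinder bases to have a finite second moment. We determine how heavy the tail of the radius $R$ can really be. All clans are finite at low intensity if $\E[R^d\exp(\theta\sqrt{\log_+R})]<\infty$ for $\theta=\sqrt{8d\log2}$, and no smaller constant suffices. In particular, a finite mean volume is not enough. For radii with tail exponent $d+\varepsilon\in(d,2d]$, we show that at low intensity the depth of the clan has a stretched exponential tail with exponent $\log_2(1+\varepsilon/d)$. The upper bounds come from splitting a path at its widest cylinder, and the lower bounds from a matching doubling construction.

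\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35, 60G55, 60D05}
\end{abstract}

\section{Introduction}

\emph{Spatial birth-and-death processes} describe objects in Euclidean space that appear and disappear over time. They model calls in communication networks and are a standard tool for sampling Gibbs point processes. In their graphical construction, objects arrive according to a space-time Poisson process of intensity $\lambda$, and each is accepted or rejected depending on the objects that it overlaps on arrival. To decide the fate of one object, one therefore has to know the fate of these earlier objects, then that of their predecessors, and so on. The objects found in this way form the \emph{clan of ancestors}. If clans are finite, the process is ergodic and exploring the clan gives an exact sample of its equilibrium. The basic question is thus whether clans are finite for all small $\lambda>0$.

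In this article we answer this question for balls with heavy-tailed radii, up to a borderline case. The answer is given neither by the second moment of the volume, as the existing bounds suggest, nor by its first moment, as the static theory suggests. For polynomial tails, we also identify the exponent that governs how far into the past the clan reaches.

Continuous loss networks on the line were considered by Kelly~\cite{Kelly}. Ferrari and Garcia~\cite{FG} treated them at small arrival rates by an unoriented percolation argument, assuming that the call length has a finite third moment. Fern\'andez, Ferrari and Garcia~\cite{FFG01,FFG02} introduced clans of ancestors and dominated them by a multitype branching process, which reduces the assumption to a finite second moment. Garcia and Mari\'c~\cite{GM} observed that this domination is not sharp and enlarged the admissible range of $\lambda$. For related constructions, see~\cite{KM,GK}. For balls in $\R^d$, the second generation of the branching process has mean at least of order $\lambda^2\E R^{2d}$, so the method cannot go beyond $\E R^{2d}<\infty$. To our knowledge, finiteness of the clan has not been established without this condition.

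The corresponding static problem is well understood. In the Poisson Boolean model, the mean cluster size is infinite if $\E R^{2d}=\infty$~\cite{Hall}, yet Gou\'er\'e~\cite{Gouere} proved that a subcritical phase exists whenever $\E R^d<\infty$. Through disagreement percolation, this yields uniqueness of Gibbs measures at low activity~\cite{HTH}. The result does not carry over to space-time, where the grains are wide in space and thin in time. Percolation of elongated grains with random orientations is studied in~\cite{TU,GKM}, whereas our grains are all parallel.

We use the idea of decomposing a path at its most powerful vertices and separating the pieces by the BK inequality. This idea is due to Gracar, L\"uchtrath and M\"orters~\cite{GLM}, and Jahnel, L\"uchtrath and Ortgiese~\cite{JLO} used it to obtain tail bounds for subcritical clusters. Moment conditions with a factor $\exp(\theta\sqrt{\log x})$ have appeared as sufficient conditions in renormalisation arguments for the renewal contact process~\cite{FMUV} and for stretched lattices~\cite{HSST}. The doubling recursion behind our second theorem is of the same kind as the one behind graph distances in long-range percolation~\cite{Biskup}.

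Section~\ref{sec:results} introduces the model, states Theorems~\ref{thm:main} and~\ref{thm:depth} together with their consequences, outlines the argument and lists what remains open. All proofs are in Section~\ref{sec:proofs}.

\section{Setting and main results}\label{sec:results}

\subsection{Description of the model}

Let $d\ge1$ and $\lambda>0$, and let $R$ be a positive random variable with law $\pi$. Consider a Poisson process of points $C=(x,r,b,s)\in\R^d\times(0,\infty)\times\R\times(0,\infty)$ with intensity
\[
\lambda\,\d x\,\pi(\d r)\,\d b\,\mathrm e^{-s}\d s.
\]
We call $C$ a \emph{cylinder}. Its \emph{base} is the closed ball $B(x,r)$, its \emph{birth time} is $b$, its \emph{lifetime} is $s$, and it is \emph{alive} during $[b,b+s]$. Almost surely all birth times are distinct.

Two cylinders are \emph{adjacent} if their bases intersect and they are alive at a common time. The connected components for this relation are the \emph{clusters}. A cylinder $C'$ is a \emph{parent} of $C$ if their bases intersect and $b'<b\le b'+s'$. A \emph{line} is a sequence of cylinders in which each is a parent of the preceding one, and the \emph{ancestors} of $C$ are the later members of lines starting in $C$.

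For a compact set $K\subset\R^d$, the \emph{clan} $\A(K)$ consists of the cylinders that are alive at time $0$ and whose base meets $K$, together with all their ancestors. Its \emph{depth} is
\[
D(K):=\sup\{-b\colon (x,r,b,s)\in\A(K)\},
\]
with $D(K)=0$ for an empty clan.

\subsection{Results on the finiteness of the clan}

Write $\log_+r=\max\{\log r,0\}$ and
\[
\theta_d:=\sqrt{8d\log 2}.
\]

\begin{theorem}[Finiteness of the clan]\label{thm:main}
Let $d\geq1$.
\begin{enumerate}[(i)]
\item If $\E\big[R^d\exp(\theta_d\sqrt{\log_+R})\big]<\infty$, then there exists $\lambda_0>0$ such that, for all $\lambda<\lambda_0$, almost surely every cluster and every clan is finite.
\item If there exists $\theta<\theta_d$ such that $\P(R>r)\ge r^{-d}\exp(-\theta\sqrt{\log r})$ for all large $r$, then, for every $\lambda>0$, there is almost surely an infinite line. Moreover, the clan $\A(\{o\})$ of the origin is infinite with positive probability.
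\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{enumerate}[(i)]
\item Suppose that $\P(R>r)=r^{-d}\exp(-(\theta+o(1))\sqrt{\log r})$. Then there is a subcritical phase if $\theta>\theta_d$ and none if $0<\theta<\theta_d$, although $\E R^d<\infty$ in both cases. Letting $\theta$ approach $\theta_d$ from below shows that the constant in Part~(i) is optimal.
\item Part~(i) concerns unoriented clusters and Part~(ii) concerns lines. The threshold therefore holds for every notion of connection between the two. In particular, it is the threshold for a subcritical phase in the Boolean model of parallel cylinders in $\R^{d+1}$.
\end{enumerate}
\end{remark}

The following heuristic explains the constant. Let $T$ be the longest time typically covered by a line of small cylinders in a box of side $r$. A single cylinder that covers the box can join two such lines and so double $T$. It appears in time with probability $q\approx Tr^d\P(R>r)$. Hence $T$ doubles whenever the volume of the box grows by a factor $1/q$. If $\ell_k$ is the value of $\log r$ at which $T=2^k$, the tail in the remark gives
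\[
\ell_{k+1}-\ell_k\approx\tfrac1d\big(\theta\sqrt{\ell_k}-k\log2\big).
\]
There is a solution $\ell_k\approx y^2k^2$ exactly if $2dy^2-\theta y+\log2$ has a real root, that is, if $\theta\ge\theta_d$. Otherwise $q$ eventually reaches one, and every long line is picked up by a still wider cylinder.

\subsection{Results on the depth of the clan}

The depth is the amount of past that an exact sampler has to generate. In the regime of the branching bound it has an exponential tail~\cite{FFG02}. This changes as soon as the tail exponent of the radius is smaller than $2d$.

\begin{theorem}[Depth of the clan]\label{thm:depth}
Let $0<\varepsilon\le d$ and $\P(R>r)=r^{-d-\varepsilon+o(1)}$ as $r\to\infty$. Then there exists $\lambda_0>0$ such that, for all $0<\lambda<\lambda_0$ and all non-empty compact $K$,
\[
\P\big(D(K)>t\big)=\exp\big(-t^{\log_2(1+\varepsilon/d)+o(1)}\big),\qquad t\to\infty.
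\]
The lower bound on the probability holds for every $\lambda>0$.
\end{theorem}

\subsection{Consequences for birth-and-death processes}

A \emph{configuration} $\xi$ is a collection of balls such that each compact set meets only finitely many of them. Let $p(B,\xi)\in[0,1]$ be a measurable function that depends on $\xi$ only through the balls meeting $B$. We consider the process in which each ball dies at rate one and $B(x,r)$ is born at rate $\lambda\,p(B(x,r),\xi)\,\d x\,\pi(\d r)$. Examples are loss networks, where $p$ is the indicator that no point becomes covered more than a given number of times, hard spheres, the Strauss process and the attractive area-interaction process.

As in~\cite{FFG02}, the process is defined by giving each cylinder an independent uniform mark in $(0,1)$. A cylinder with base $B$ is accepted if its mark is at most $p(B,\xi)$, where $\xi$ is the configuration just before its birth. Initial balls receive independent exponential lifetimes. Write $\xi|_K$ for the balls of $\xi$ that meet $K$.

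\begin{corollary}\label{cor:bd}
Assume the moment condition of Theorem~\ref{thm:main}(i) and let $\lambda<\lambda_0$. Then the process is well defined from every initial configuration and has a unique invariant measure $\mu$. For every compact $K$, the law of $\xi|_K$ under $\mu$ can be sampled from the finite set $\A(K)$, and $\xi_t|_K$ converges to it in total variation. If the process starts empty, the distance at time $t>0$ is at most $\P(D(K)\ge t)$.
\end{corollary}

\subsection{Strategy of proof}

\begin{description}
\item[Step~(A)] For the lower bounds we make the doubling rigorous. Cylinders are sorted into independent levels by their lifetimes. A cylinder of higher level lives longer than any gap between births in a line of lower levels, so it can be attached to such a line.
\item[Step~(B)] For the upper bounds we split a path at its widest cylinder. Both pieces use only narrower cylinders, and the BK inequality separates them. This gives a convolution inequality for connection probabilities between balls.
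\item[Step~(C)] A union bound over the starting points in a ball of radius $r$ costs a factor $r^d$, and paying it on both sides of a cylinder produces the second moment. We carry along a second bound without this factor and apply it to the piece of shorter duration. The inequality is then solved for a general time decay $\mathrm e^{-\phi(t)}$.
\item[Step~(D)] The two theorems correspond to taking for $\phi$ a squared logarithm and a power of $t$.
\end{description}

\subsection{Further discussion}

Theorem~\ref{thm:main} is not a necessary and sufficient condition for every law of $R$. It leaves out irregular tails, and tails with $\theta=\theta_d$ for which the moment in Part~(i) diverges. Also, Part~(ii) is a statement about the clan and does not imply that a given birth-and-death process fails to be ergodic. Finally, our upper bounds need $\lambda$ to be small, and we do not know whether this is necessary.

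\begin{conjecture}
The asymptotics of Theorem~\ref{thm:depth} hold for all $\lambda$ below the critical intensity for the existence of an infinite line.
\end{conjecture}

\section{Proofs}\label{sec:proofs}

We write $\omega_d$ for the volume of the unit ball and $\N_0=\{0,1,\dots\}$. The constants $c',C'\in(0,\infty)$ may change from line to line and may depend on all fixed parameters. Mecke's equation and the Harris inequality for Poisson processes can be found in~\cite{LP}.

\subsection{Proof of the lower bounds}

Throughout this section $R$ is unbounded and $\lambda>0$ is arbitrary. For $k\geq1$, a cylinder has \emph{level} $k$ if its lifetime lies in $(2-\frac1k,2-\frac1{k+1}]$. Cylinders of different levels, and those with lifetime in $(2,3]$, form independent Poisson processes.

Fix $\eta\in(0,1/2)$ and set $T_k:=4(2-\eta)^{k-1}$. For a half-open cube $Q$ and $t\in\R$, let $E_k(Q,t)$ be the event that there is a line $C_1,\dots,C_n$ such that
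\begin{itemize}
\item all $C_i$ have level at most $k$ and their centres lie in $Q$, and
\item $C_1$ is alive at time $t$ and $C_n$ is born before $t-T_k$.
\end{itemize}
This event is increasing, and its probability depends only on $k$ and the side length of $Q$.

\begin{lemma}\label{lem:insert}
Let $C_1,\dots,C_n$ realise $E_k(Q,t)$. Let $C=(x,r,b,s)$ be a cylinder whose base contains $Q$, with $s>2-\frac1{k+1}$ and $[b,b+s]\subset[t-T_k,t]$. Then $C$ is a parent of some $C_i$.
\end{lemma}

\begin{proof}
Let $b_i$ be the birth time of $C_i$ and put $b_0=t$. Since $C_i$ is alive at time $b_{i-1}$, we have $b_{i-1}-b_i\le2-\frac1{k+1}<s$. As $b_n<b$, there is a smallest $i\ge1$ with $b_i\le b+s$. Then $b_{i-1}\ge b+s$, and hence $b_i>b$. The bases intersect because the centre of $C_i$ lies in $Q$.
\end{proof}

Put $h(r):=r^d\,\P(R>\sqrt d\,r)$. Note that a ball with centre in a cube of side $r$ and radius larger than $\sqrt d\,r$ contains the closed cube.

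\begin{prop}\label{prop:doubling}
For every sufficiently large integer $r_1$, there are integers $r_1<r_2<\cdots$ such that $p_k:=\P(E_k([0,r_k)^d,0))$ and $\ell_k:=\log r_k$ satisfy $p_1\ge1/2$ and, for all $k\ge1$,
\begin{equation}\label{eq:doubling}
p_{k+1}\ge1-\mathrm e^{-k},\qquad
\ell_{k+1}\le\ell_k+\frac1d\log_+\frac1{T_kh(r_k)}+C'\log(k+1).
\end{equation}
\end{prop}

\begin{proof}
Let $Q$ be a unit cube. The event $E_1(Q,0)$ occurs if, for each $i=1,\dots,9$, a cylinder of level one with centre in $Q$ and radius larger than $\sqrt d$ is born in $[-\frac i2,-\frac{i-1}2)$. This has positive probability. Disjoint cubes are independent, so $p_1\ge1/2$ if $r_1$ is large.

Suppose that $r_k$ has been chosen and $p_k\ge1/2$. Let $Q$ be a cube of side $r_k$. Consider the cylinders of level $k+1$ with centre in $Q$, radius larger than $\sqrt d\,r_k$ and birth time in $[-T_k,-(1-\eta)T_k]$. Their number is Poisson distributed with mean
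\[
\mu_k\ge c'k^{-2}\,T_k\,h(r_k).
\]
If there is one, let $C$ be the earliest and let $b$ be its birth time. We call $Q$ \emph{good} if $C$ exists and both $E_k(Q,0)$ and $E_k(Q,b)$ occur. Conditioning on level $k+1$ and applying the Harris inequality gives
\[
\P(Q\text{ is good})\ge(1-\mathrm e^{-\mu_k})\,p_k^2\ge(1\wedge\mu_k)/8.
\]
Suppose that $Q$ is good. Since $(1-\eta)T_k\ge2$, Lemma~\ref{lem:insert} shows that $C$ is a parent of a member of the line realising $E_k(Q,0)$. The first member of the line realising $E_k(Q,b)$ is a parent of $C$. Joining these pieces gives a line whose last member is born before $b-T_k\le-T_{k+1}$. Thus $E_{k+1}(Q,0)$ occurs.

Now set $r_{k+1}=N_kr_k$ with $N_k=\lceil(8k/(1\wedge\mu_k))^{1/d}\rceil$. The cube $[0,r_{k+1})^d$ splits into $N_k^d$ cubes of side $r_k$, which are good independently of each other. Therefore
\[
1-p_{k+1}\le\exp\big(-N_k^d(1\wedge\mu_k)/8\big)\le\mathrm e^{-k}\le1/2.
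\]
The bound on $\ell_{k+1}-\ell_k=\log N_k$ follows from the bound on $\mu_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that $\theta>0$. Choose $\eta$ so small that, with $\tau:=\log(2-\eta)$,
\[
\gamma:=\frac{\theta^2}{4d\tau}<2.
\]
For large $r_1$, the assumption gives $T_kh(r_k)\ge c'\exp(\tau k-\theta\sqrt{\ell_k})$ for all $k$. Since $\theta\sqrt{\ell}-\tau k\le\theta^2\ell/(4\tau k)$ for all $\ell\geq0$, we obtain from~\eqref{eq:doubling}
\[
\ell_{k+1}\le\Big(1+\frac\gamma k\Big)\ell_k+C'\log(k+1).
\]
Iterating yields $\ell_k\le C'\sum_{j\le k}(k/j)^\gamma\log(j+1)=o(k^2)$. Consequently,
\begin{equation}\label{eq:plenty}
T_kh(r_k)\ge\mathrm e^{\tau k-o(k)}.
\end{equation}

It remains to connect the scales. Let $Q_k=[0,r_k)^d$, and define $\sigma_1=0$ and $\sigma_{k+1}=\sigma_k+T_k/2$. Let $\widehat C_k$ be the earliest cylinder with lifetime in $(2,3]$, centre in $Q_k$, radius larger than $\sqrt d\,r_k$ and birth time
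\[
b_k\in[-\sigma_k-T_k/4,\,-\sigma_k].
\]
By~\eqref{eq:plenty}, the probability that $\widehat C_k$ does not exist is summable in $k$. The cylinders $\widehat C_k$ are independent of all levels, so $E_k(Q_k,b_k)$ fails with conditional probability $1-p_k$, which is also summable. By the Borel--Cantelli lemma, almost surely $\widehat C_k$ exists and $E_k(Q_k,b_k)$ occurs for all large $k$.

Fix such a $k$ with $T_k\geq12$. Using $T_{k+1}\le2T_k$, we have
\[
b_{k+1}\ge-\sigma_k-T_k\ge b_k-T_k\qquad\text{and}\qquad b_{k+1}+3\le b_k-T_k/4+3\le b_k.
\]
The base of $\widehat C_{k+1}$ contains $Q_k$. By Lemma~\ref{lem:insert}, $\widehat C_{k+1}$ is a parent of a member of the line realising $E_k(Q_k,b_k)$. The first member of that line is a parent of $\widehat C_k$. Hence $\widehat C_{k+1}$ is an ancestor of $\widehat C_k$ for all large $k$, which produces an infinite line.

The first cylinder of this line contains a rational space-time point. By stationarity, $\A(\{o\})$ is therefore infinite with positive probability.
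\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:depth}]
We may assume that $K=\{o\}$. Fix $\varepsilon'>\varepsilon$. For large $r_1$ we have $h(r_k)\ge\mathrm e^{-\varepsilon'\ell_k}$, so~\eqref{eq:doubling} gives
\[
\ell_{k+1}\le(1+\varepsilon'/d)\,\ell_k+C'\log(k+1),\qquad\text{and thus}\qquad\ell_k\le C'(1+\varepsilon'/d)^k.
\]
With probability at least $c'\mathrm e^{-\varepsilon'\ell_k}$, some cylinder with lifetime in $(2,3]$, centre in $Q_k=[0,r_k)^d$ and radius larger than $\sqrt d\,r_k$ is alive at time $0$. It belongs to $\A(\{o\})$. If $b$ is the birth time of the earliest such cylinder, then $E_k(Q_k,b)$ has conditional probability at least $1/2$ and implies $D(\{o\})>T_k$. Hence
\[
\P\big(D(\{o\})>T_k\big)\ge\exp\big(-C'(1+\varepsilon'/d)^k\big).
\]
By monotonicity in $t$,
\[
\limsup_{t\to\infty}\frac{\log\log\big(1/\P(D(\{o\})>t)\big)}{\log t}\le\frac{\log(1+\varepsilon'/d)}{\log(2-\eta)}.
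\]
Now let $\varepsilon'\downarrow\varepsilon$ and $\eta\downarrow0$.
\end{proof}

\subsection{Proof of the upper bounds}

Replacing $R$ by $R\vee1$ enlarges clusters and clans and does not affect our hypotheses. We therefore assume $R\ge1$ throughout this section.

We use the BK inequality for Poisson processes~\cite{vdB,HHLM} in the following form. Consider two events, each stating that the process contains a finite subset from some measurable family. Then the probability that they are realised by disjoint subsets is at most the product of their probabilities.

\subsubsection{Splitting a chain at its widest cylinder}

A cylinder is \emph{present in slab} $i\in\Z$ if it is alive at some time in $[i,i+1]$. The measure, under $\d b\,\mathrm e^{-s}\d s$, of the pairs $(b,s)$ for which it is present in both slabs $i$ and $i+j$ equals $2$ for $j=0$ and $\mathrm e^{1-|j|}$ otherwise. In both cases it is at most
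\[
\kappa(j):=\mathrm e^{1-|j|}.
\]

Let $B,B'$ be balls and $i,i'\in\Z$. A \emph{chain} from $(B,i)$ to $(B',i')$ consists of distinct cylinders $C_1,\dots,C_n$ and integers $i=i_0,\dots,i_n=i'$ such that $C_m$ is present in slabs $i_{m-1}$ and $i_m$, and such that each of $B$, the bases of $C_1,\dots,C_n$, and $B'$ meets the next. The empty chain is allowed if $i=i'$ and $B\cap B'\ne\emptyset$. Adjacent cylinders are present in a common slab, so every self-avoiding path in a cluster gives rise to a chain.

For $r\ge1$, let $P^n_r(z,t)$ be the probability that there is a chain from $(B(o,r),0)$ to $(B(z,r),t)$ that consists of at most $n$ cylinders, all of radius at most $r$. Define
\[
M_r^n(t):=r^{-d}\int_{\R^d}\big(1+|z|/r\big)^dP_r^n(z,t)\,\d z.
\]
We write $P_r$ and $M_r$ for the increasing limits as $n\to\infty$, and $*$ for convolution on $\Z$.

\begin{lemma}\label{lem:split}
There is a constant $c$, depending only on $d$, such that for all $n\in\N_0$, $r\geq1$ and $t\in\Z$, we have $M_r^0(t)\le c\1_{\{t=0\}}$ and
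\begin{align}
M^{n+1}_r(t)&\le c\1_{\{t=0\}}+c\lambda\,r^d\int(\kappa*M_\rho^n*M_\rho^n)(t)\,\pi(\d\rho),\label{eq:rec1}\\
M^{n+1}_r(t)&\le c+c\lambda\int\rho^d\,(\kappa*M_\rho^n*M_\rho^n)(t)\,\pi(\d\rho).\label{eq:rec2}
\end{align}
\end{lemma}

\begin{proof}
The empty chain requires $t=0$ and $|z|\le2r$, which accounts for the terms $c\1_{\{t=0\}}$.

In a non-empty chain, pick a cylinder of maximal radius. Let $B(x,\rho)$ be its base, where $\rho\le r$, and say that the chain enters it in slab $i$ and leaves it in slab $i+j$. Put $k=t-i-j$. The other cylinders form a chain from $(B(o,r),0)$ to $(B(x,\rho),i)$ and a chain from $(B(x,\rho),i+j)$ to $(B(z,r),t)$. These two chains are disjoint, and each has at most $n$ cylinders, all of radius at most $\rho$.

Let $y_0$ be a point of $B(o,r)$ that lies in the next ball of the first chain. For every $y\in B(y_0,\rho)\subset B(o,2r)$, this chain also starts from $(B(y,\rho),0)$. The probability that the first chain exists is therefore at most
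\begin{equation}\label{eq:cover}
\frac1{\omega_d\rho^d}\int_{B(o,2r)}P^n_\rho(x-y,i)\,\d y.
\end{equation}
In the same way, the second exists with probability at most $(\omega_d\rho^d)^{-1}\int_{B(z,2r)}P_\rho^n(y'-x,k)\,\d y'$.

Apply Mecke's equation to the chosen cylinder and the BK inequality to the two chains. Then substitute $v=x-y$ and $v'=y'-x$. The constraints on $y$ and $y'$ force $|z-v-v'|\le4r$, and the remaining integral over $y$ is at most $\omega_d(2r)^d$. Hence non-empty chains contribute to $P_r^{n+1}(z,t)$ at most
\begin{equation}\label{eq:split}
\frac{\lambda(2r)^d}{\omega_d}\int_{[1,r]}\frac{\pi(\d\rho)}{\rho^{2d}}\sum_{i+j+k=t}\kappa(j)\iint P^n_\rho(v,i)\,P^n_\rho(v',k)\,\1_{\{|z-v-v'|\le4r\}}\,\d v\,\d v'.
\end{equation}

Write $w=(1+|v|/\rho)^d(1+|v'|/\rho)^d$. Since $\rho\le r$,
\begin{equation}\label{eq:weight}
r^{-d}\int_{|z-v-v'|\le4r}\big(1+|z|/r\big)^d\,\d z\le4^d\omega_d\big(5+|v+v'|/r\big)^d\le20^d\omega_d\,w.
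\end{equation}
Integrating~\eqref{eq:split} against $r^{-d}(1+|z|/r)^d\,\d z$ now gives~\eqref{eq:rec1}.

For~\eqref{eq:rec2}, bound $P^{n+1}_r(z,t)$ by $1$ on $\{|z|\le5r\}$. This region contributes at most $30^d\omega_d$. For $|z|>5r$ the chain is non-empty, and the indicator in~\eqref{eq:split} forces $|v+v'|>r$. In that case
\[
\big(5+|v+v'|/r\big)^d\le6^d\big(|v+v'|/r\big)^d\le6^d(\rho/r)^d\,w.
\]
Using this in~\eqref{eq:weight} replaces the factor $r^d$ by $\rho^d$, which proves~\eqref{eq:rec2}.
\end{proof}

\subsubsection{Solving the recursion}

Let $\phi\colon\N_0\to[0,\infty)$ be non-decreasing with $\phi(0)=0$, and let $G\colon\N_0\to[1,\infty)$. We call $(\phi,G)$ \emph{admissible} if, for all $a,u\in\N_0$,
\begin{align}
\phi(a+u)-\phi(a)&\le1+2u/3,\label{eq:H1}\\
\phi(a+u)-\phi(a)&\le\log G(u)\qquad\text{whenever }a\ge u.\label{eq:H2}
\end{align}
For $t\in\Z$ and $r\geq1$, put
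\[
g(t):=\mathrm e^{-\phi(|t|)},\qquad f_r(t):=1\wedge r^dg(t),\qquad\Gamma:=\E\Big[R^d\sum_{u\in\Z}f_R(u)\,G(|u|)\Big].
\]

\begin{prop}\label{prop:solve}
There is $c_*>0$, depending only on $d$, such that the following holds. If $(\phi,G)$ is admissible and $\lambda\Gamma\le c_*$, then
\[
M_r(t)\le2c\,f_r(t)\qquad\text{for all }r\ge1\text{ and }t\in\Z.
\]
\end{prop}

\begin{proof}
Let $L:=\sum_{j\in\Z}\kappa(j)\,\mathrm e^{1+2|j|/3}<\infty$. Then $\sum_j\kappa(j)\le L$, and~\eqref{eq:H1} together with the monotonicity of $\phi$ gives $\kappa*g\le Lg$.

Since $f_\rho\le1\le G$, we have $(f_\rho*f_\rho)(t)\le\sum_uf_\rho(u)G(|u|)$, and hence
\begin{equation}\label{eq:conv2}
\int\rho^d\,(\kappa*f_\rho*f_\rho)(t)\,\pi(\d\rho)\le L\Gamma.
\end{equation}
Next, let $u+u'=t$ with $|u|\le|u'|$. By~\eqref{eq:H2} and monotonicity,
\[
f_\rho(u')\le\rho^dg(u')\le\rho^d\,G(|u|)\,g(|u'|+|u|)\le\rho^d\,G(|u|)\,g(t).
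\]
Therefore $(f_\rho*f_\rho)(t)\le2\rho^dg(t)\sum_uf_\rho(u)G(|u|)$, and
\begin{equation}\label{eq:conv1}
\int(\kappa*f_\rho*f_\rho)(t)\,\pi(\d\rho)\le2L\Gamma\,g(t).
\end{equation}

Set $c_*=1/(8c^2L)$. We show by induction on $n$ that $M_r^n\le2cf_r$ for all $r\ge1$. This holds for $n=0$ because $f_r(0)=1$. If it holds for $n$, then~\eqref{eq:rec1} and~\eqref{eq:conv1} give
\[
M_r^{n+1}(t)\le c\1_{\{t=0\}}+8c^3\lambda L\Gamma\,r^dg(t)\le2c\,r^dg(t),
\]
while~\eqref{eq:rec2} and~\eqref{eq:conv2} give $M_r^{n+1}(t)\le c+4c^3\lambda L\Gamma\le2c$. This completes the induction.
\end{proof}

We now remove the restriction on the radii. Write $S_r(t):=\sum_{|u|\ge t}f_r(u)$.

\begin{lemma}\label{lem:finite}
If $(\phi,G)$ is admissible and $\lambda\Gamma\le c_*$, then almost surely all clusters and all clans are finite. Moreover, for every compact $K$ and all $t\ge1$,
\begin{equation}\label{eq:tail}
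\P\big(D(K)>t\big)\le C'\,\E\Big[R^dS_R(0)\big(S_R(t/3)+\mathrm e^{-t/3}S_R(0)\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
By stationarity and a covering by unit balls, it suffices to consider $K=B(o,1)$ and the set $\mathcal K$ of all cylinders that lie on a chain starting from $(B(o,1),0)$.

Call a cylinder with base $B(x,\rho)$ a \emph{record} if it is present in some slab $i$ for which there is a chain from $(B(o,1),0)$ to $(B(x,\rho),i)$ made of other cylinders of radius at most $\rho$. Since $B(o,1)\subset B(o,\rho)$, Mecke's equation bounds the expected number of records by
\[
\lambda\kappa(0)\int\pi(\d\rho)\sum_i\int P_\rho(x,i)\,\d x\le\lambda\kappa(0)\int\rho^d\sum_iM_\rho(i)\,\pi(\d\rho)\le2c\lambda\kappa(0)\Gamma<\infty.
\]
A cylinder of maximal radius in a chain is a record, so the radii in $\mathcal K$ are almost surely bounded. For fixed $r\in\N$, the expected number of cylinders that lie on such a chain with all radii at most $r$ is at most $\lambda\kappa(0)r^d\sum_iM_r(i)$. This is finite, because $\Gamma<\infty$ implies $\sum_ig(i)<\infty$. Hence $\mathcal K$ is almost surely finite.

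If $D(K)>t$, there is a non-empty chain from $(B(o,1),0)$ that ends in a slab smaller than $-t$. Split it at a widest cylinder, with $x,\rho,i,j,k$ as in the proof of Lemma~\ref{lem:split}. The probability of the first piece, integrated over $x$, is at most $\rho^dM_\rho(i)$. The second piece may end anywhere in space. By the argument for~\eqref{eq:cover}, it has probability at most $M_\rho(k)/\omega_d$. Mecke's equation, the BK inequality and Proposition~\ref{prop:solve} yield
\[
\P\big(D(K)>t\big)\le C'\int\rho^d\sum_{i+j+k<-t}f_\rho(i)\,\kappa(j)\,f_\rho(k)\,\pi(\d\rho).
\]
In each term one of $|i|,|j|,|k|$ is at least $t/3$, which gives~\eqref{eq:tail}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}(i)}

Let $A=1/(2\log2)$ and choose
\[
\phi(t)=A\log^2(1+t),\qquad G(u)=1+2u.
\]
As $\phi'\le2A/\mathrm e<2/3$ on $[0,\infty)$, Condition~\eqref{eq:H1} holds. For~\eqref{eq:H2}, let $a\ge u\ge1$ and put $t=a+u$ and $y=u/(1+t)\le1/2$. By convexity, $-\log(1-y)\le2y\log2$. Since $(\log x)/x$ decreases on $[3,\infty)$ and $1+t\ge1+2u\ge3$,
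\[
\phi(t)-\phi(a)\le-2A\log(1+t)\log(1-y)\le2u\,\frac{\log(1+t)}{1+t}\le2u\,\frac{\log(1+2u)}{1+2u}\le\log G(u).
\]
Thus $(\phi,G)$ is admissible.

For $r\ge1$, define $T\ge1$ by $A\log^2T=d\log r$, so that $T^2=\exp(\theta_d\sqrt{\log r})$. For $1+|u|\ge T$ we have
\[
f_r(u)=\exp\big(-A(\log^2(1+|u|)-\log^2T)\big)\le\exp\Big(-A\log^2\frac{1+|u|}T\Big).
\]
We group the integers $u$ according to whether $1+|u|<T$ or $2^mT\le1+|u|<2^{m+1}T$ for some $m\in\N_0$. This gives
\[
\sum_uf_r(u)G(|u|)\le C'T^2\Big(1+\sum_{m\ge0}4^m\mathrm e^{-Am^2\log^22}\Big)\le C'\exp\big(\theta_d\sqrt{\log r}\big).
\]
Hence $\Gamma<\infty$ by assumption, and Lemma~\ref{lem:finite} proves the claim with $\lambda_0=c_*/\Gamma$.\qed

\subsubsection{Proof of the upper bound in Theorem~\ref{thm:depth}}

Put $\beta_*=\log_2(1+\varepsilon/d)\le1$ and $\beta_0=\beta_*/2$. For $\beta\in(\beta_0,\beta_*)$ and $\delta\in[0,1/3]$, let
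\[
\phi_\delta(t)=t^{\beta_0}+\delta t^\beta,\qquad\log G_\delta(u)=(2^{\beta_0}-1)u^{\beta_0}+\delta(2^\beta-1)u^\beta.
\]
The first term of $\phi_\delta$ is there to make $\lambda_0$ independent of $\beta$. By concavity, the increment $\phi_\delta(a+u)-\phi_\delta(a)$ is non-increasing in $a$. Evaluating it at $a=u$ gives~\eqref{eq:H2}. Evaluating it at $a=0$ gives the bound $\sqrt u+u/3\le1+2u/3$, and so~\eqref{eq:H1} holds.

Let $\Gamma_\delta$ be the corresponding value of $\Gamma$, and note that $\Gamma_0$ does not depend on $\beta$. Choose $\alpha$ with $2^\beta-1<\alpha<\varepsilon/d$. Since $1\wedge x\le x^\alpha$ and $\log G_\delta\le(2^\beta-1)\phi_\delta$,
\[
r^df_r(u)\,G_\delta(|u|)\le r^{d+\alpha d}\exp\big(-(\alpha+1-2^\beta)|u|^{\beta_0}\big)
\]
for all $\delta$. The right-hand side is summable in $u$ and integrable with respect to $\pi(\d r)$. Thus $\Gamma_0<\infty$, and $\Gamma_\delta\to\Gamma_0$ as $\delta\downarrow0$ by dominated convergence.

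Set $\lambda_0=c_*/\Gamma_0$ and let $\lambda<\lambda_0$. For every $\beta\in(\beta_0,\beta_*)$ there is then some $\delta>0$ with $\lambda\Gamma_\delta\le c_*$. For this choice, the bound $f_r\le(r^dg)^{\varepsilon/(3d)}$ gives
\[
S_r(t)\le C'r^{\varepsilon/3}\exp(-c't^\beta)\qquad\text{for all }t\geq0.
\]
As $\E R^{d+2\varepsilon/3}<\infty$, Inequality~\eqref{eq:tail} yields $\P(D(K)>t)\le C'\exp(-c't^\beta)$. Since $\beta$ can be taken arbitrarily close to $\beta_*$, the proof is complete.\qed

\subsection{Ergodicity and exact sampling}

\begin{proof}[Proof of Corollary~\ref{cor:bd}]
We follow the standard argument of~\cite{FFG02}. By Theorem~\ref{thm:main}(i), every cylinder has finitely many ancestors, and these meet only finitely many balls of a given initial configuration. Deciding on acceptance in the order of birth times therefore defines the process uniquely.

Applying the same rule to all cylinders with birth times in $\R$ defines a stationary process $(\bar\xi_t)$. Let $\mu$ be its marginal law. The restriction $\bar\xi_0|_K$ is a function of the finite marked set $\A(K)$.

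Now start the process at time $-t$ from a configuration $\xi$, using the same cylinders. Let $N<\infty$ be the number of balls of $\xi$ that meet $K$ or a base of a cylinder in $\A(K)$. Suppose that $D(K)<t/2$ and that these $N$ balls all die before time $-t/2$. Then both processes take the same decisions on $\A(K)$, and their restrictions to $K$ agree at time $0$. The probability that they disagree is thus at most
\[
\P\big(D(K)\ge t/2\big)+\E\big[1\wedge N\mathrm e^{-t/2}\big],
\]
which tends to zero as $t\to\infty$. This proves convergence from every $\xi$, and hence uniqueness of the invariant measure. If $\xi$ is empty, the two restrictions agree as soon as $D(K)<t$.
\end{proof}

\end{document}
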